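\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dK}{\partial_K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{A Diagonal on the Associahedra with Curvature and Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Saneblidze--Umble diagonal from the $A_\infty$-operad to the operad of curved unital $A_\infty$-algebras. The extension has no correction terms and commutes strictly with twisting. It gives a finite integral formula for the tensor product of arbitrary curved unital $A_\infty$-(co)algebras, with no filtration or convergence hypothesis. From it we derive an explicit diagonal on the cellular chains of the unital associahedra, and a closed formula for weighted diagonals.
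\end{abstract}
\maketitle

\section{Introduction}

Let $\cA$ be the $A_\infty$-operad, so that $\cA(n)$ is the cellular chain complex of the associahedron $K_n$. Saneblidze and Umble \cite{SU0}, \cite{SU} gave an explicit diagonal $\Delta:\cA\to\cA\otimes\cA$, and with it a tensor product of $A_\infty$-algebras. Here we enlarge $\cA$ to the operad $\cC$ generated by operations $m_n$ of all arities $n\geq0$ and a strict unit $\one$. We prove that $\Delta$ extends to a diagonal on $\cC$ in which $m_0$ and $m_1$ are primitive and \emph{the formula for $\Delta m_n$, $n\geq2$, is unchanged} (Theorem \ref{main}). Hence any two curved unital $A_\infty$-algebras, over any commutative ring, have a tensor product given by finite sums. This product satisfies
\[
A^a\otimes B^b=(A\otimes B)^{a\otimes\one+\one\otimes b},
\]
where superscripts denote twisting. It extends to morphisms, and it is associative and symmetric up to isomorphisms that are again given by finite sums (Theorem \ref{tensor}).

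The twisting identity leads to an explicit diagonal on the chains of the unital associahedra of Muro and Tonks \cite{MT} (Theorem \ref{unital}). Such a diagonal was asked for by Laplante-Anfossi and Mazuir \cite[Section 4]{LM}. In an appendix we express the weighted diagonals of Lipshitz, Ozsv\'ath and Thurston \cite{LOT} in closed form in terms of $\Delta$ (Theorem \ref{weighted}).

The diagonal on $\cA$ was constructed in other ways by Markl and Shnider \cite{MS} and by Masuda, Thomas, Tonks and Vallette \cite{MTTV}; see \cite{SU2} for the comparison. The closest earlier work on curvature is that of Amorim \cite{Am}, who treats gapped filtered algebras over the Novikov ring of a field. He obtains operations on $A\otimes B$ by homological perturbation, identifies them with those of $\Delta$ for classical algebras, and proves compatibility with bounding cochains up to quasi-isomorphism \cite[Theorem 1.3]{Am}. Lipshitz, Ozsv\'ath and Thurston use the acyclicity of complexes of weighted trees to prove, in characteristic $2$, that diagonals exist for formal curved deformations, including homotopy unital ones. In both settings the curvature is topologically nilpotent. Theorem \ref{main} requires nothing of the curvature.

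\section{Trees and Curved Structures}

Operads are nonsymmetric and $\ZZ$-graded, have differentials of degree $-1$, and may have elements of arity $0$, called \emph{constants}. Their tensor product is taken arity by arity. We work over $\ZZ$ until Section \ref{app}. For $x$ of arity $p$ and $y$ of arity $q$ put
\[
\|x\|=|x|+1-p,\qquad x\bullet_iy=(-1)^{(i-1)(q-1)+(p-1)|y|}\,x\circ_iy .
\]
The $\bullet_i$ define an operad for the grading $\|\cdot\|$, the operadic suspension. Morphisms and derivations for the $\circ_i$ are morphisms and derivations for the $\bullet_i$.

A \emph{series} is a $\|\cdot\|$-homogeneous sequence $x=(x_n)_{n\geq0}$ with $x_n$ of arity $n$. As in \cite{GV}, the brace $x\{y_1,\dots,y_r\}$ is the sum of all $\bullet$-composites in which $y_1,\dots,y_r$ are grafted successively, from left to right, on distinct inputs of $x$. Put $[x,y]=x\{y\}-(-1)^{\|x\|\|y\|}y\{x\}$, and for $\|X\|=0$ put
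\[
x\la X\ra=x+x\{X\}+x\{X,X\}+\cdots,\qquad
x\la X;Z\ra=\sum x\{X,\dots,X,Z,X,\dots,X\}.
\]
These sums are finite in each arity if $X_0=0$; otherwise we use them only after a completion. Associativity of grafting gives
\begin{equation}\label{br1}
(x\{y\})\la X\ra=x\la X;y\la X\ra\ra,\qquad (x\la X\ra)\{y\}=x\la X;y+X\{y\}\ra,
\end{equation}
and, for a constant $a$ with $\|a\|=0$ and a series $G$ with $\|G\|$ odd,
\begin{equation}\label{br2}
(x\{y\})\{a\}=(x\{a\})\{y\}+x\{y\{a\}\},\qquad (x\{G\})\{G\}=x\{G\{G\}\}.
\end{equation}

\begin{definition}
A \underline{curved structure} is a series $m$ with $\|m\|=-1$ and $\partial m+m\{m\}=0$. Explicitly, $|m_n|=n-2$ and
\[
\partial m_n+\sum_{r+q+s=n}(-1)^{r+qs}\,m_{r+1+s}\circ_{r+1}m_q=0 .
\]
It is \underline{reduced} if $m_0=m_1=0$. A \underline{unit} for $m$ is a constant cycle $\one$ of degree $0$ such that $m_2\circ_i\one=\id$ and $m_n\circ_i\one=0$ for $n\neq2$ and all $i$.
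\end{definition}

Let $a$ be a constant cycle of degree $-1$. By (\ref{br1}), the \emph{twist} $m\la a\ra$ of a curved structure is a curved structure. It has the same unit, since $m_2\{a\}=m_2\circ_2a-m_2\circ_1a$ vanishes on $\one$.

\begin{lemma}\label{bianchi}
Let $\nu$ be a curved structure, $\|X\|=0$ and $\|G\|=-1$. Put $Y=\nu\la X\ra$ and $E=\partial X+Y-G-X\{G\}$. Then
\[
\partial Y+Y\{G\}=-\nu\la X;E\ra .
\]
If $G$ is a curved structure, the left-hand side equals $\partial E+E\{G\}$.
\end{lemma}

\begin{proof}
By (\ref{br1}), $\partial Y=-\nu\la X;Y+\partial X\ra$ and $Y\{G\}=\nu\la X;G+X\{G\}\ra$. If $G$ is a curved structure, then (\ref{br2}) gives
\[
\partial(E-Y)=G\{G\}-(\partial X)\{G\}+X\{G\{G\}\}=-(E-Y)\{G\}.\qedhere
\]
\end{proof}

When $X_0=X_1=0$, the equation $E=0$ says that $\id+X$ is an $A_\infty$-isomorphism from $G$ to $\nu$.

The operad $\cA$ is generated by a universal reduced structure; we write $\dK$ for its differential. A basis of $\cA(n)$ is given by the planar rooted trees with $n$ leaves whose nodes have at least two inputs. For $n\geq2$ these are the faces of $K_n$, and $\cA(1)=\ZZ\,\id$.

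Let $\cC$ be the operad generated by a universal curved structure $m$ with unit $\one$. It has a basis consisting of $\one$ and all planar rooted trees, whose nodes may now have any number of inputs. Grafting $\one$ on a leaf deletes that leaf and its node if the node is binary, and gives zero otherwise. The differential respects the unit relations, because $(m\{m\})_n\circ_i\one$ consists of two copies of $m_{n-1}$ with opposite signs. Note that $\cA$ is a graded suboperad of $\cC$ but is not closed under $\partial$.

We write $\cC[a]$ for $\cC$ with a constant cycle $a$ of degree $-1$ freely adjoined, and $\cA[\one,a]$ for the quotient of $\cC[a]$ by $m_0$ and $m_1$. The differential of this quotient is again denoted by $\dK$.

\section{A Diagonal $\Delta$ on $\cC$}

For a tree $T$ of $\cA$, let $T^{\min}$ and $T^{\max}$ be the binary trees obtained by replacing every node with a left comb and with a right comb, respectively. The Tamari order on binary trees is generated by $(xy)z<x(yz)$. We use the theorem of Saneblidze and Umble in the following form \cite{SU}, \cite{MS}, \cite{MTTV}, \cite{SU2}: there is a morphism of DG operads $\Delta:\cA\to\cA\otimes\cA$ with $\Delta m_2=m_2\otimes m_2$ and
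\begin{equation}\label{SU}
M_n:=\Delta m_n=\sum_{\substack{|S|+|T|=n-2\\ S^{\max}\leq T^{\min}}}\pm\,S\otimes T,\qquad n\geq2 .
\end{equation}
The signs depend on the orientations of the cells, and we shall not need their values. Now define
\begin{equation}\label{low}
M_0=m_0\otimes\one+\one\otimes m_0,\qquad M_1=m_1\otimes\id+\id\otimes m_1,
\end{equation}
and let $M=(M_n)_{n\geq0}$.

\begin{example}
We have $M_3=(m_2\circ_1m_2)\otimes m_3+m_3\otimes(m_2\circ_2m_2)$. Hence
\[
M_3\{M_0\}=m_3\{m_0\}\otimes m_2+m_2\otimes m_3\{m_0\},
\]
which cancels exactly the terms of $\partial M_2$ that contain $m_0$.
\end{example}

Let $\tau_a$ be the substitution $m\mapsto m\la a\ra$, $\one\mapsto\one$. It takes values in $\cC[a]$, completed with respect to the number of occurrences of $a$. The following is our main result; its proof occupies Section \ref{proof}.

\begin{theorem}\label{main}
The assignments $\Delta\one=\one\otimes\one$ and $\Delta m_n=M_n$, $n\geq0$, define a morphism of DG operads $\Delta:\cC\to\cC\otimes\cC$. It commutes with twisting:
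\begin{equation}\label{twist}
(\tau_a\otimes\tau_b)M=M\la a\otimes\one+\one\otimes b\ra .
\end{equation}
\end{theorem}

Setting $m_0=m_1=0$ recovers the diagonal on $\cA$.

\begin{remark}
The unit cannot be omitted. A tree with $n$ leaves and $v$ nodes has degree $n-1-v$, so a tensor product of two trees without leaves has degree at most $-4$. Without $\one$ we would therefore have $M_0=0$, whereas $\partial M_1+M_1\{M_1\}\neq0$.
\end{remark}

\begin{remark}
The theorem fails for general diagonals on $\cA$. Replace $M_4$ with $M_4+\dK(m_4\otimes(m_2\circ_1m_3))$. Since each $K_n\times K_n$ is contractible, this choice extends to a diagonal on $\cA$. But $\partial M+M\{M\}$ now has the nonzero component $\pm\dK((m_4\circ_4m_0)\otimes m_3)$ in arity $3$, where $\dK$ treats $m_0$ as a cycle.
\end{remark}

\section{A Proof of Theorem \ref{main}}\label{proof}

We show that deleting a leaf in one tensor factor of $M_{n+1}$ has the same effect as adding a leaf in the other factor of $M_n$. The difference will be a cycle annihilated by a contraction of the associahedra. We construct this contraction first.

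\begin{definition}
A tree of $\cA$ is \underline{pinned} if its last leaf is attached to a node with at least three inputs. Put $\sigma T=m_2\circ_1T$. A tree is \underline{left-normal} if it has the form $\sigma^jT$, where $j\geq0$ and $T$ is pinned or equal to $\id$. The mirror images of left-normal trees are \underline{right-normal}.
\end{definition}

The only left-normal tree of degree $0$ in $\cA(n)$ is the left comb $\ell_n$. Let $L_n$ be the span of the other left-normal trees.

\begin{lemma}\label{contraction}
The differential is injective on $L_n$, and $\cA(n)=\ZZ\ell_n\oplus L_n\oplus\dK L_n$.
\end{lemma}

\begin{proof}
This is clear for $n=1$. For $n\geq2$, delete the last leaf of a tree, together with its node if that node is binary, to obtain a tree $S$ with $n-1$ leaves. Suppose that the path from the root of $S$ to its last leaf has $r$ nodes, and hence $r+1$ edges. The trees lying over $S$ are the pinned trees $U_1,\dots,U_r$, in which the new leaf is attached at one of these nodes, and the trees $V_0=\sigma S,V_1,\dots,V_r$, in which it is attached at a new binary node on one of these edges. The facets of $U_i$ are $V_{i-1}$, $V_i$ and pinned trees. Hence the trees $\sigma S$, the pinned trees and the boundaries of the pinned trees together form a basis of $\cA(n)$. Since $\sigma$ is an injective chain map, the lemma follows by induction.
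\end{proof}

Let $\pi$ be the projection onto $\ZZ\ell_n$. Define $h$ to be zero on left-normal trees and put $h\dK x=x$ for $x\in L_n$. Then $\dK h+h\dK=1-\pi$. Let $h'$ and $\pi'$ be the corresponding maps for right-normal trees.

\begin{lemma}\label{normal}
\begin{enumerate}
\item[(a)] Grafting $\one$ on a left-normal tree with at least two leaves gives zero or a left-normal tree of the same degree.
\item[(b)] Attaching a new leaf at any node of a left-normal tree, in any position, gives a left-normal tree.
\item[(c)] In every term $S\otimes T$ of {\rm(\ref{SU})}, $S$ is left-normal and $T$ is right-normal.
\end{enumerate}
Statements {\rm(a)} and {\rm(b)} also hold for right-normal trees.
\end{lemma}

\begin{proof}
Write the tree as $\sigma^jT$.

(a) A comb gives a comb. Let $T$ be pinned. Grafting $\one$ on one of the last $j$ leaves gives $\sigma^{j-1}T$. Grafting it on a leaf of $T$ either gives zero or deletes a binary node; in the second case the last leaf of $T$ remains attached to a node with at least three inputs.

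(b) If the node belongs to $T$, then $T$ remains pinned. If it is one of the $j$ binary nodes, the subtree rooted there becomes pinned.

(c) For a binary tree, let $\rho$ count the inner edges that are right inputs. The move $(xy)z\to x(yz)$ does not decrease $\rho$. Let $s$ count the inner edges of $S$ that are last inputs, and let $t$ count the inner edges of $T$ that are first inputs. Then
\[
|S|+s=\rho(S^{\max})\leq\rho(T^{\min})=n-2-|T|-t,
\]
so $s=t=0$. Thus the last input of every node of $S$ is a leaf. Such a tree is $\id$, or is pinned, or equals $\sigma S'$ for a tree $S'$ with the same property. So $S$ is left-normal, and symmetrically $T$ is right-normal.
\end{proof}

Let $\theta$ be the derivation of degree $0$ of $\cC[a]$ given by $\theta m=m\{a\}$ and $\theta\one=\theta a=0$. It respects the unit relations, since $m\{a\}$ vanishes on $\one$. On a tree of $\cA$ it attaches $a$ at a node in all possible ways, so we may also regard it as a derivation $\cA\to\cA[\one,a]$.

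In a $k$-fold tensor power, a superscript $(j)$ means that a constant, a unary operation or a derivation is placed in the $j$th factor. The other factors are then $\one$, $\id$ or the identity map, respectively.

\begin{definition}
A series $x=(x_n)_{n\geq2}$ in $\cA^{\otimes k}$ is \underline{balanced} if
\begin{equation}\label{bal}
x_{n+1}\{a^{(j)}\}=\theta^{(j)}x_n\qquad\text{for all }n\geq2\text{ and }1\leq j\leq k .
\end{equation}
\end{definition}

Put $\delta=m_2\{a\}$. In $\cA[\one,a]$ the reduced structure $\bar m=(m_n)_{n\geq2}$ satisfies $\bar m\{a\}=\delta+\theta\bar m$. By (\ref{br2}) we have $\dK(\bar m\{a\})=-[\bar m,\bar m\{a\}]$, while $\theta\dK\bar m=-[\bar m,\theta\bar m]$. Subtracting, we find that
\begin{equation}\label{comm}
\dK\theta-\theta\dK=-[\delta,\cdot\,]
\end{equation}
on $\bar m$. Both sides are derivations, so (\ref{comm}) holds on $\cA$. Consequently it holds on $\cA^{\otimes k}$ for $\theta^{(j)}$ and $\delta^{(j)}$.

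The next lemma is the main step.

\begin{lemma}\label{key}
The series $\bar M=(M_n)_{n\geq2}$ is balanced.
\end{lemma}

\begin{proof}
Fix $j$ and omit the superscript $(j)$. Since $M_2\{a\}=\delta$, the series $Z=\bar M\{a\}-\delta-\theta\bar M$ has components only in arities $n\geq2$. We must show that it vanishes. As $\bar M$ is a reduced structure, (\ref{br2}) and (\ref{comm}) give
\[
\dK Z=-[\bar M,\bar M\{a\}]+[\bar M,\theta\bar M]+[\bar M,\delta]=-[\bar M,Z].
\]
Hence the lowest nonzero component $Z_n$, if there is one, is a cycle.

Regard $a$ as a distinguished leaf. The part of $\cA[\one,a](n)$ that is linear in $a$ is then a direct sum of $n+1$ shifted copies of the complex $\cA(n+1)$, one for each position of $a$, and we may apply $h,\pi,h',\pi'$ to it. The map $H=h\otimes1+\pi\otimes h'$ satisfies $\dK H+H\dK=1-\pi\otimes\pi'$. By Lemma \ref{normal}, $Z_n$ is a combination of tensors $S\otimes T$ with $S$ left-normal and $T$ right-normal, so $HZ_n=0$. The dimensions of these two faces add up to $n-1>0$, so $(\pi\otimes\pi')Z_n=0$. Therefore $Z_n=0$.
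\end{proof}

In $\cC^{\otimes k}$ put $M_0=\sum_jm_0^{(j)}$ and $M_1=\sum_jm_1^{(j)}$; this agrees with (\ref{low}) for $k=2$.

\begin{lemma}\label{conseq}
If $x$ is balanced and $n\geq2$, then $x_{n+1}\circ_i\one^{\otimes k}=0$ for all $i$, and in $\cC^{\otimes k}$
\begin{equation}\label{dx}
\partial x_n=\dK x_n-[M_1,x_n]+(-1)^{\|x\|}x_{n+1}\{M_0\}.
\end{equation}
\end{lemma}

\begin{proof}
Equation (\ref{bal}) for $j=1$ splits according to the position of $a$ and the degrees of the factors. On its right-hand side, $a$ is always attached to a node with at least three inputs. Thus, after $\one$ has been grafted on the $i$th leaf in all factors of $x_{n+1}$ but the first, the $i$th leaf of the first factor is attached to such a node in every surviving term. This proves the first claim.

Let $\vartheta:\cA\to\cC$ be the derivation of degree $-1$ with $\vartheta m_n=-m_{n+1}\{m_0\}$. Then $\partial=\dK-[m_1,\cdot\,]+\vartheta$ on the generators, hence on $\cA$. Extend scalars to the exterior algebra on an element $\lambda$ of degree $1$. Since (\ref{bal}) does not involve the differential, we may substitute $a=\lambda m_0$ in it. Then $\theta$ becomes $\lambda\vartheta$, and we obtain $\vartheta^{(j)}x_n=(-1)^{\|x\|}x_{n+1}\{m_0^{(j)}\}$. Summing over $j$ gives (\ref{dx}).
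\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The unit relations are clear for $M_1$ and $M_2$, and follow from Lemmas \ref{key} and \ref{conseq} for $M_n$, $n\geq3$. For $n\geq2$, the same lemmas give
\[
\partial M_n=-(\bar M\{\bar M\})_n-[M_1,M_n]-M_{n+1}\{M_0\}=-(M\{M\})_n .
\]
In arities $0$ and $1$ we have directly
\begin{align*}
M_1\{M_0\}&=m_1\{m_0\}\otimes\one+\one\otimes m_1\{m_0\}=-\partial M_0,\\
M_1\{M_1\}+M_2\{M_0\}&=(m\{m\})_1\otimes\id+\id\otimes(m\{m\})_1=-\partial M_1 .
\end{align*}
Thus $M$ is a curved structure with unit $\one\otimes\one$, which is the first assertion.

Now work in $\cC[a]\otimes\cC[b]$. Put $c=a\otimes\one+\one\otimes b$ and $\Theta=\theta^{(1)}+\theta^{(2)}$, where $\theta^{(2)}$ inserts $b$. Then $\Theta c=0$ and $\Theta M=M\{c\}$, by Lemma \ref{key} in arities $n\geq2$ and by inspection in arities $0$ and $1$. Hence $\Theta^rM=r!\,M\{c,\dots,c\}$, with $r$ copies of $c$. Likewise $\theta^rm=r!\,m\{a,\dots,a\}$, so that over $\mathbb Q$ the operad morphisms $\tau_a$ and $\exp\theta$ agree. Therefore $(\tau_a\otimes\tau_b)M=(\exp\Theta)M=M\la c\ra$ over $\mathbb Q$. All the modules involved are torsion-free, so (\ref{twist}) holds over $\ZZ$.
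\end{proof}

\section{Application: Tensor Products of Curved $A_\infty$-(co)algebras}\label{app}

Let $R$ be a commutative ring. A \emph{curved $A_\infty$-algebra} is a graded $R$-module $A$ with a curved structure in its endomorphism operad $\mathrm{End}_A$, taken with zero differential. We write $A^a$ for the twist of $A$ by $a$.

The suspension of $\mathrm{End}_A$ is the endomorphism operad of the shifted module ${\uparrow}A$, in which an element $x\in A$ has degree $\|x\|=|x|+1$. In arguments with words we regard $m$ as a map from the tensor coalgebra of ${\uparrow}A$ to ${\uparrow}A$, and write $\hat m$ for the associated coderivation. The defining relation becomes $m\hat m=0$, and a unit satisfies $m(\one,x)=x$ and $m(x,\one)=-(-1)^{\|x\|}x$.

A \emph{morphism} $f=(f_n)_{n\geq1}:A\to A'$ is given by a coalgebra map $\hat f$ with $\hat f\hat m=\hat m'\hat f$. It is \emph{unital} if $f_1\one=\one$ and $f_n$ vanishes, for $n\geq2$, on words containing $\one$.

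\begin{definition}
The \underline{tensor product} of curved unital $A_\infty$-algebras $A$ and $B$ is the module $A\otimes B$ with the structure
\[
\cC\xrightarrow{\ \Delta\ }\cC\otimes\cC\longrightarrow\mathrm{End}_A\otimes\mathrm{End}_B\longrightarrow\mathrm{End}_{A\otimes B}.
\]
\end{definition}

Using coendomorphism operads instead, we obtain the tensor product of curved counital $A_\infty$-coalgebras. Only parities enter the signs, so $\ZZ/2$-graded modules are allowed as well. The definition also applies to curved unital $A_\infty$-categories: a tree is evaluated on a composable string of morphisms, with $m_0$ and $\one$ taken at the appropriate objects.

\begin{theorem}\label{tensor}
Let $A,A',B,B',C$ be curved unital $A_\infty$-algebras over $R$.
\begin{enumerate}
\item[(a)] $A\otimes B$ is a curved unital $A_\infty$-algebra, with operations {\rm(\ref{SU})} and {\rm(\ref{low})}.
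\item[(b)] For $a\in A$ and $b\in B$ of degree $-1$, the identity $A^a\otimes B^b=(A\otimes B)^{a\otimes\one+\one\otimes b}$ holds in each order in $a$ and $b$.
\item[(c)] Unital morphisms $f:A\to A'$ and $g:B\to B'$ induce a unital morphism $F:A\otimes B\to A'\otimes B'$ with $F_1=f_1\otimes g_1$.
\item[(d)] There are unital isomorphisms $(A\otimes B)\otimes C\cong A\otimes(B\otimes C)$ and $A\otimes B\cong B\otimes A$ whose linear parts are the usual ones.
\end{enumerate}
Every component of the morphisms in {\rm(c)} and {\rm(d)} is given by a universal finite formula with integer coefficients.
\end{theorem}

\begin{proof}
Parts (a) and (b) restate Theorem \ref{main}.

(c) We use an argument of the kind that Fukaya \cite{Fu} applies to cyclic elements of modules. Let $T_f$ be the curved unital category with objects $0,1$ and morphism modules
\[
T_f(0,0)=A,\qquad T_f(0,1)=T_f(1,1)=A',\qquad T_f(1,0)=0 .
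\]
Its operations are those of $A$ and $A'$, together with $(w,p,w')\mapsto m'(\hat fw,p,w')$ for $p\in T_f(0,1)$ and words $w$ in $A$ and $w'$ in $A'$. The relations follow from $\hat f\hat m=\hat m'\hat f$.

In $T_f\otimes T_g$, the objects $(0,0)$ and $(1,1)$ have endomorphism algebras $A\otimes B$ and $A'\otimes B'$, and the morphisms from the first to the second form a copy of $A'\otimes B'$. Let $\iota$ be the element $\one\otimes\one$ of this copy. Operations with no input from $A\otimes B$ are computed as in $A'\otimes B'$. Hence $M(\iota,y)=y$ and $M(\iota,y_1,\dots,y_r)=0$ for $r\neq1$. Define $F$ by induction on the length of words:
\begin{equation}\label{F}
F(w)=-\sum_{w=w'w'',\ w'\neq\emptyset}(-1)^{\|w'\|}M(w',\iota,\hat Fw'').
\end{equation}
Then $F_1=f_1\otimes g_1$. If $w$ contains the unit and has length at least $2$, then by induction each word to which $M$ is applied in (\ref{F}) contains a unit and has length at least $3$. So $F$ is unital.

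Let $\nabla$ be deconcatenation and put $I=(1\otimes\iota\otimes\hat F)\nabla$, with $\iota$ regarded as a map of degree $1$. Then (\ref{F}) says that $MI=0$, so the terms of $\hat MI$ in which $\iota$ is an input of $M$ add up to zero. The remaining terms give
\[
\hat MI+I\hat M=(1\otimes\iota\otimes\hat\Omega)\nabla,\qquad\text{where }\hat\Omega=\hat F\hat M-\hat M\hat F .
\]
Applying $M$, we get $M(1\otimes\iota\otimes\hat\Omega)\nabla=0$. Now $\hat\Omega$ is the coderivation along $\hat F$ with components $\Omega=F\hat M-M\hat F$. If $\Omega$ vanishes on all words shorter than $w$, the last equation evaluated on $w$ reads $\Omega(w)=M(\iota,\Omega(w))=0$. Thus $F$ is a morphism.

(d) Let $G$ and $G'$ be either $(\Delta\otimes1)\bar M$ and $(1\otimes\Delta)\bar M$, with $k=3$, or $\bar M$ and its transpose, with $k=2$. These reduced structures in $\cA^{\otimes k}$ have the same binary part, and they are balanced. For $k=3$, extend $\Delta$ to $\cA[\one,a]$ by $\Delta a=a^{(j)}$; then $\Delta\theta=\theta^{(j)}\Delta$ on $\cA$ by Lemma \ref{key}, and it suffices to apply $\Delta\otimes1$ or $1\otimes\Delta$ to (\ref{bal}).

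We first solve
\begin{equation}\label{iso}
\dK X=G-G'\la X\ra+X\{G\}
\end{equation}
with $\|X\|=0$ and $X_0=X_1=X_2=0$. The equation holds in arity $2$. For $n\geq3$, the component $O_n$ of the right-hand side involves only the $X_r$ with $r<n$, and has degree $n-2>0$. If (\ref{iso}) holds in lower arities, $O_n$ is a cycle by Lemma \ref{bianchi}. So we may take $X_n=HO_n$, where
\[
H=\sum_{i=1}^k\pi^{\otimes i-1}\otimes h\otimes1^{\otimes k-i},\qquad \dK H+H\dK=1-\pi^{\otimes k}.
\]
Let $\mathcal N$ be the span of the tensors of trees that begin with some left combs, possibly none, followed by a left-normal tree of positive degree. It contains the image of $H$ and is annihilated by $H$ and by $\pi^{\otimes k}$. It is also closed under the operations of Lemma \ref{normal}(a),(b) in any factor.

We claim that $X$ is balanced. Fix $j$, omit the superscript, and put $Z=X\{a\}-\theta X$. From (\ref{br1}), (\ref{br2}) and (\ref{comm}) we get
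\begin{align*}
\dK(X\{a\})&=G\{a\}-(G'\{a\})\la X\ra-G'\la X;X\{a\}\ra+(X\{a\})\{G\}+X\{G\{a\}\},\\
\dK\theta X&=\theta G-(\theta G')\la X\ra-G'\la X;\theta X\ra+(\theta X)\{G\}+X\{\theta G\}-[\delta,X].
\end{align*}
Since $G\{a\}-\theta G=G'\{a\}-\theta G'=\delta$ and $\delta\la X\ra=\delta+\delta\{X\}$, subtraction gives $\dK Z=Z\{G\}-G'\la X;Z\ra$. A lowest nonzero component of $Z$ would therefore be a cycle lying in $\mathcal N$, with $a$ regarded as a leaf. But every cycle in $\mathcal N$ is zero.

By Lemma \ref{conseq}, $\id+X$ is unital, and (\ref{iso}) remains true in $\cC^{\otimes k}$ when $\dK$ is replaced with $\partial$ and $M_0+M_1$ is added to both $G$ and $G'$. In arities $0$ and $1$ this last equation is immediate from $X_2=0$. Thus $\id+X$ gives the required isomorphism.
\end{proof}

Already without curvature, no universal tensor product is strictly associative \cite{MS} or strictly compatible with composition of morphisms \cite{LM}.

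\section{Application: A Diagonal on the Unital Associahedra}\label{hu}

Let $\cE=R\one\oplus R\phi$ be the exterior DG algebra with $|\phi|=1$ and $m_1\phi=\one$. Following Fukaya, Oh, Ohta and Ono \cite{FOOO}, a \emph{homotopy unital} structure on $A$ is a structure with unit $\one$ on $A^+=A\oplus\cE$ such that the projection $A^+\to\cE$ preserves all operations. The homotopy unit is $e=\one-m_1\phi\in A$. In this section we assume either that $m_0=0$, or that $m_0\in\mathfrak aA$ for an ideal $\mathfrak a\subset R$ and that all modules and tensor products are $\mathfrak a$-adically completed.

When $m_0=0$, these algebras are governed by the operad $u\cA$ of cellular chains on the unital associahedra \cite{MT}. As a graded operad, $u\cA$ is freely generated by $e$ and the operations $m_n^J$, where $n\geq2$ and $J\subseteq\{1,\dots,n\}$, obtained by inserting $\phi$ in the inputs $J$ of $m_n$.

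Let $A$ and $B$ be homotopy unital. Define elements of $A^+\otimes B^+$ by
\begin{gather*}
\psi_0=-m_0\otimes\phi-\phi\otimes m_0,\qquad \psi_1=\phi\otimes\one+e\otimes\phi,\\
\psi_k=-m_k\{\phi,\dots,\phi\}\otimes\phi\quad\text{for }k\geq2,\text{ with $k$ copies of $\phi$ in the brace}.
\end{gather*}
Let $w$ be a word whose letters are $\phi$ or elements of $A\otimes B$. Let $\hat\Psi(w)$ be the sum of all words obtained by grouping the letters $\phi$ into blocks of consecutive letters and replacing each block of length $k\geq1$ with $\psi_k$. Put
\begin{equation}\label{hudiag}
M^+(w)=M\la\psi_0\ra\bigl(\hat\Psi(w)\bigr).
\end{equation}

\begin{theorem}\label{unital}
Formula {\rm(\ref{hudiag})} defines a homotopy unital structure on $A\otimes B$. For $m_0=0$ it is a finite sum, and it defines a morphism of DG operads $\Delta:u\cA\to u\cA\otimes u\cA$ that extends {\rm(\ref{SU})} and satisfies $\Delta e=e\otimes e$.
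\end{theorem}

\begin{proof}
The projections of $A^+\otimes B^+$ onto $A^+\otimes\cE$ and $\cE\otimes B^+$ preserve all operations, and their kernels intersect in $A\otimes B$. Hence $M^+(w)\in A\otimes B$ whenever $w$ has a letter in $A\otimes B$.

To treat the words $\phi^k$, let $s$ be a variable of degree $-2$. Write the curvature of $(A^+)^{s\phi}$ as $s\one-\varepsilon$, so that $\varepsilon\in A[[s]]$. Then
\[
\psi:=\sum_{k\geq0}s^k\psi_k=s\phi\otimes\one+\chi,\qquad \chi=\varepsilon\otimes\phi-\phi\otimes m_0 .
\]
The series $\kappa=\sum_ks^kM^+(\phi^k)$ is the curvature of $(A^+\otimes B^+)^\psi$. By (\ref{twist}), it is also the curvature of $((A^+)^{s\phi}\otimes B^+)^\chi$. We compute its two projections. In each of them only the operations of arities $0$ and $1$ contribute, because every tree of $\cA$ with at least two leaves vanishes on $\phi,\dots,\phi$ in $\cE$ and in $\cE^{s\phi}$.

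In $(A^+)^{s\phi}\otimes\cE$ we have $\chi=\varepsilon\otimes\phi$. The unary operation of $(A^+)^{s\phi}$ annihilates its unit and its curvature, hence also $\varepsilon$. So $\kappa$ projects to
\[
(s\one-\varepsilon)\otimes\one+\varepsilon\otimes\one=s\,\one\otimes\one .
\]
In $\cE^{s\phi}\otimes B^+$ we have $\chi=-\phi\otimes m_0$, and $\kappa$ projects to
\[
(s\one\otimes\one+\one\otimes m_0)-\one\otimes m_0=s\,\one\otimes\one .
\]
Identifying $\one\otimes\one$ with the unit of $(A\otimes B)^+$, we conclude that $M^+(\phi)\in\one+A\otimes B$ and that all other values of (\ref{hudiag}) lie in $A\otimes B$. Extend $M^+$ to $(A\otimes B)^+$ by the unit relations. The projection to $\cE$ then preserves all operations, and it remains to prove that $M^+\hat M^+=0$.

Let $\Psi_1:(A\otimes B)^+\to A^+\otimes B^+$ be the injection that fixes $A\otimes B$ and the unit and sends $\phi$ to $\psi_1$. For $k\geq2$ put $\Psi_k(\phi^k)=\psi_k$, and let $\Psi_k$ vanish on words with a letter in $(A\otimes B)\oplus R\one$. The associated coalgebra map extends $\hat\Psi$. We claim that
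\begin{equation}\label{Psi}
\Psi\hat M^+=M\la\psi_0\ra\hat\Psi .
\end{equation}
On a word without $\one$, every subword is sent by $M^+$ into $(A\otimes B)\oplus R\one$, so (\ref{Psi}) reduces to (\ref{hudiag}). On words of length at most $2$ that contain $\one$, it follows from the unit relations. On longer words containing $\one$, both sides vanish unless the word is $\phi^i\one\phi^j$. In that case both sides equal $\psi_j$ if $i=0$, equal $-\psi_i$ if $j=0$, and vanish otherwise. This proves (\ref{Psi}). It follows that $\Psi(\hat M^+)^2=0$. Since $(\hat M^+)^2$ is a coderivation and $\Psi_1$ is injective, induction on the length of words gives $M^+\hat M^+=0$.

Now let $m_0=0$, so that $\psi_0=0$. Then $M^+(\phi)=M_1\psi_1=\one\otimes\one-e\otimes e$. For a word $w$ of length $n\geq2$, we may replace each term of (\ref{hudiag}) with its component in $A\otimes B$. The differential occurs only in the term $M_1\psi_n$ of $M^+(\phi^n)$, whose component is $m_n\{\phi,\dots,\phi\}\otimes e$. All other components are sums of tensor products of composites of generators of $u\cA$. We thus obtain elements $\Delta m_n^J\in u\cA\otimes u\cA$, with $\Delta m_n^\emptyset=M_n$. The identity $\partial\Delta=\Delta\partial$ holds after evaluation on every $A\otimes B$. This evaluation is injective when $A$ and $B$ are free on infinitely many generators, so $\Delta$ is a chain map.
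\end{proof}

\begin{example}
The first values are
\begin{align*}
\Delta m_2^{\{i\}}&=m_2^{\{i\}}\otimes\id+(m_2\circ_ie)\otimes m_2^{\{i\}},\qquad i=1,2,\\
\Delta m_2^{\{1,2\}}&=m_2^{\{1,2\}}\otimes e+m_2(e,e)\otimes m_2^{\{1,2\}}.
\end{align*}
\end{example}

\section{Appendix: Weighted Diagonals}

Let $t$ have degree $-2$. The operad $\cW$ of weighted trees \cite{LOT} is generated by $\one$ and the coefficients of a universal curved structure $\mu(t)=\sum t^w\mu_n^w$ with unit $\one$ and with $\mu(0)$ reduced. A weighted diagonal is given by a curved structure $\Gamma(t)$ in $(\cW\otimes\cW)[[t]]$ such that $\Gamma(0)$ is a diagonal of the associahedra, subject to a homogeneity condition on the weights. Its \emph{seed} is the coefficient of $t$ in $\Gamma_0$. With $c=\mu_0^1$, the seeds of \cite{LOT} are specializations of
\begin{equation}\label{seed}
\alpha\,c\otimes\one+\beta\,\one\otimes c+\gamma\,c\otimes c,
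\end{equation}
so we work over $\ZZ[\alpha,\beta,\gamma]$.

Let $M(x,y)$ be the result of substituting $\mu(x)$ and $\mu(y)$ for $m$ in the two factors of $M$. By Theorem \ref{main} it is a curved structure, and $M(\alpha t,\beta t)$ has seed (\ref{seed}) with $\gamma=0$. For general $\gamma$, take variables $u$ and $z$ of degrees $-2$ and $0$ and expand
\[
M(\alpha t+\gamma tz,\ \beta t+u)=\sum_{p,q\geq0}u^pz^qN^{p,q}.
\]

\begin{definition}
Consider a planar rooted tree without leaves, each node of which has a label $(p,q)$ with $p,q\geq0$. For a given node, let $v$ be the number of nodes in the subtree rooted there and let $(P,Q)$ be the sum of their labels. The node is
\begin{itemize}
\item \underline{opening} if $v=2P+1$ and $Q>P$;
\item \underline{closing} if $v$ is odd and $v<2P$;
\item \underline{neutral} if $v$ is even and $v\leq2P$.
\end{itemize}
A block is an opening node, followed by any number of neutral nodes, followed by a closing node. The tree is \underline{regular} if the children of every node, read from left to right, form an initial segment of a sequence of blocks. It is \underline{admissible} if it is regular and $v=2P+1=2Q+1$ at the root.
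\end{definition}

If $T$ has root label $(p,q)$ and branches $T_1,\dots,T_r$, put $N_T=N^{p,q}\{N_{T_1},\dots,N_{T_r}\}$. For admissible $T$ with $2l+1$ nodes, $N_T$ is divisible by $(\gamma t)^l$, and there are finitely many such $T$.

\begin{theorem}\label{weighted}
The sum $\Gamma=\sum_TN_T$ over all admissible trees is a curved structure with unit $\one\otimes\one$. It satisfies $\Gamma(0)=\bar M$ and has seed {\rm(\ref{seed})}.
\end{theorem}

By construction, a pair of trees of weights $w_1,w_2$ occurs in the coefficient of $t^w$ with an integer multiple of $\alpha^{w-w_2}\beta^{w-w_1}\gamma^{w_1+w_2-w}$. This is the homogeneity required in \cite{LOT}.

\begin{example}
Write $N=N^{0,0}$, $N'=N^{0,1}$ and $N''=N^{1,0}$. Modulo $t^3$,
\begin{align*}
\Gamma={}&N+N\{N',N''\}+N\{N',N'',N',N''\}+N\{N',N''\{N'\},N''\}\\
&+N\bigl\{N'\{N',N''\}+N\{N^{0,2},N''\}+N\{N',N^{1,1}\},\ N''\bigr\}\\
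&+N\bigl\{N',\ N''\{N',N''\}+N\{N',N^{2,0}\}\bigr\}.
\end{align*}
\end{example}

\begin{proof}[Proof of Theorem \ref{weighted}]
We eliminate $u$ and $z$ by homological perturbation, using the endomorphism algebra of the matrix factorization of $uz$ that underlies Kn\"orrer periodicity \cite{Kn}; compare \cite{Dy}. This is the Clifford algebra
\[
\mathcal K=\ZZ[u,z]\la\xi,\eta\ra/(\xi^2,\ \eta^2,\ \xi\eta+\eta\xi-1),\qquad d\xi=z,\quad d\eta=u,
\]
with $|\xi|=1$ and $|\eta|=-1$. It has basis $1,\xi,\eta,\eta\xi$ over $\ZZ[u,z]$, and as a complex it is a tensor product of two Koszul complexes. In this proof $\pi$ denotes the projection onto $\ZZ\cdot1$, and $h$ is defined by
\[
h(u^{i+1}z^j)=u^iz^j\eta,\qquad h(z^{j+1})=z^j\xi,\qquad h(u^{i+1}z^j\xi)=u^iz^j\eta\xi
\]
and is zero on the other basis monomials. Then $dh+hd=1-\pi$. Both $h$ and $\pi$ vanish on the right ideal $\eta\mathcal K$.

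Let $\mathcal B$ be the free operad on symbols $\nu_n^{p,q}$, with the grading and differential that make $\nu=\sum u^p(-z)^q\nu^{p,q}$ a curved structure. The sign of $z$ does not affect this differential, so $\nu^{p,q}\mapsto N^{p,q}$ is a morphism of DG operads. We compute with formal sums of monomials of $\mathcal B$ having coefficients in $\mathcal K$, written on the left, and let $\partial$ denote the total differential. In a brace, coefficients are multiplied from left to right, with Koszul signs.

By induction on the number of nodes, the equations $Y=\nu\la X\ra$ and $X=-hY$ have a unique solution. Put $G=\pi Y$. The first identity of Lemma \ref{bianchi} remains valid, because $\nu$ and $G$ have central coefficients and its proof does not change the order of the other terms. With $E$ as in that lemma, $dh+hd=1-\pi$ gives
\[
E=h(\partial Y+Y\{G\})=-h(\nu\la X;E\ra).
\]
Hence $E=0$, by induction on the number of nodes. Therefore $\partial Y+Y\{G\}=0$, and applying $\pi$ gives $\partial G+G\{G\}=0$.

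We now compute $G$. Iteration gives $Y=\sum_T\pm k_T\nu_T$, summed over all labelled trees, where $k_T=u^pz^q\,h(k_{T_1})\cdots h(k_{T_r})$. Let $v,P,Q$ refer to the root of $T$, and put $l=\lfloor v/2\rfloor$. We claim that, modulo $\eta\mathcal K$,
\[
k_T\equiv
\begin{cases}
u^{P-l}z^{Q-l}&\text{if $T$ is regular and $v$ is odd},\\
u^{P-l+1}z^{Q-l}\xi&\text{if $T$ is regular and $v$ is even},\\
0&\text{if $T$ is not regular},
\end{cases}
\]
and that a regular tree has $l$ opening nodes other than the root. Granting the claim for $T$, the element $h(k_T)$ vanishes unless $T$ is regular and its root is opening, neutral or closing. In these three cases it equals, respectively,
\[
u^{P-l}z^{Q-l-1}\xi,\qquad u^{P-l}z^{Q-l}\eta\xi,\qquad u^{P-l-1}z^{Q-l}\eta .
\]
Assume the claim for the branches $T_i$, with corresponding integers $l_i$. The right module $\mathcal K/\eta\mathcal K$ has basis $1,\xi$. The only nonzero products of these elements with $\xi$, $\eta\xi$ and $\eta$ are
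\[
1\cdot\xi=\xi,\qquad \xi\cdot\eta\xi=\xi,\qquad \xi\cdot\eta=1 .
\]
So $k_T\equiv0$ unless $T$ is regular. If $T$ is regular and its root has $o$ opening children, then the root has $o$ closing children when $v$ is odd and $o-1$ when $v$ is even. In both cases $l=o+\sum l_i$. Adding exponents proves the claim.

It follows that $\pi(k_T)=1$ if $T$ is admissible, and $\pi(k_T)=0$ otherwise. For admissible $T$ the sign has three sources. The equation $X=-hY$ contributes $(-1)^{v-1}=1$, and the powers of $-z$ contribute $(-1)^l$. At a node with $o$ opening children, the number $r$ of branches of odd degree is $2o$ or $2o-1$; moving their coefficients to the left contributes $(-1)^{r(r+1)/2}=(-1)^o$. These last signs have product $(-1)^l$. Thus $G=\sum_T\nu_T$, summed over admissible trees, and its image $\Gamma$ is a curved structure.

The operation $N_n^{p,q}$ vanishes on the unit unless $(p,q)=(0,0)$ and $n=2$. In an admissible tree with more than one node, a node labelled $(0,0)$ has at least two children. Indeed, with no child it has $v=1$ and $P=Q=0$, and with one child, necessarily opening, it has $v=2P+2$. Neither is possible for the root or for a node of one of the three types. Hence $N_T$ vanishes on the unit unless $T$ is the one-node tree, and $\one\otimes\one$ is a unit for $\Gamma$.

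Finally, $\Gamma\equiv N^{0,0}+N^{0,0}\{N^{0,1},N^{1,0}\}$ modulo $t^2$. This gives $\Gamma(0)=\bar M$ and the seed (\ref{seed}).
\end{proof}

\begin{remark}
If either factor has no operations of positive weight, only the one-node tree contributes to $\Gamma$. The two projections in the proof of Theorem \ref{unital} therefore carry the structure $M(\alpha t,\beta t)$, and the computation of $\kappa$ in them is unchanged. So (\ref{hudiag}), with $\Gamma$ in place of $M$ and with the $\psi_k$ formed from $\mu(\alpha t)$ and $\mu(\beta t)$, gives an explicit tensor product of homotopy unital weighted algebras as well.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Am} L. Amorim, Tensor product of filtered $A_\infty$-algebras, \emph{J. Pure Appl. Algebra} \textbf{220} (2016), 3984--4016; arXiv:1404.7184.
\bibitem{Dy} T. Dyckerhoff, Compact generators in categories of matrix factorizations, \emph{Duke Math. J.} \textbf{159} (2011), 223--274.
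\bibitem{Fu} K. Fukaya, Unobstructed immersed Lagrangian correspondence and filtered $A_\infty$ functor, arXiv:1706.02131.
\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian Intersection Floer Theory: Anomaly and Obstruction}, AMS/IP Stud. Adv. Math. 46, 2009.
\bibitem{GV} M. Gerstenhaber and A. Voronov, Homotopy $G$-algebras and moduli space operad, \emph{Internat. Math. Res. Notices} (1995), 141--153.
\bibitem{Kn} H. Kn\"orrer, Cohen--Macaulay modules on hypersurface singularities I, \emph{Invent. Math.} \textbf{88} (1987), 153--164.
\bibitem{LM} G. Laplante-Anfossi and T. Mazuir, The diagonal of the multiplihedra and the tensor product of $A_\infty$-morphisms, \emph{J. \'Ec. polytech. Math.} \textbf{10} (2023), 405--446.
\bibitem{LOT} R. Lipshitz, P. Ozsv\'ath and D. Thurston, Diagonals and A-infinity tensor products, arXiv:2009.05222.
\bibitem{MS} M. Markl and S. Shnider, Associahedra, cellular $W$-construction and products of $A_\infty$-algebras, \emph{Trans. Amer. Math. Soc.} \textbf{358} (2006), 2353--2372.
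\bibitem{MTTV} N. Masuda, H. Thomas, A. Tonks and B. Vallette, The diagonal of the associahedra, \emph{J. \'Ec. polytech. Math.} \textbf{8} (2021), 121--146.
\bibitem{MT} F. Muro and A. Tonks, Unital associahedra, \emph{Forum Math.} \textbf{26} (2014), 593--620; arXiv:1110.1959.
\bibitem{SU0} S. Saneblidze and R. Umble, A diagonal on the associahedra, arXiv:math/0011065.
\bibitem{SU} S. Saneblidze and R. Umble, Diagonals on the permutahedra, multiplihedra and associahedra, \emph{Homology Homotopy Appl.} \textbf{6} (2004), 363--411.
\bibitem{SU2} S. Saneblidze and R. Umble, Comparing diagonals on the associahedra, arXiv:2207.08543.
\end{thebibliography}
\end{document}
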